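\documentclass[a4paper,leqno,11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{rmks}[subsection]{Remarks}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\itm}[1]{\par\smallskip\noindent\makebox[1.2cm][r]{\textnormal{(#1)}\hspace{0.3cm}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
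\newcommand{\fa}{\mathfrak a}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uj}{\underline j}
\newcommand{\dix}[1]{\mathcal D^{(\infty)}_{#1}}
\newcommand{\riso}{\xrightarrow{\,\sim\,}}

\begin{document}

\title[Frobenius divided modules]{Frobenius divided modules\\ without smoothness or Frobenius liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to S$ be a morphism of schemes on which $p$ is locally nilpotent. When $X$ is smooth over $S$ and Frobenius lifts to $S$ and to $X$, Berthelot identified $\dix X$-modules with Frobenius divided modules. We remove these hypotheses. For an arbitrary morphism, infinitesimal crystals are equivalent to modules divided along a canonical tower built from Witt vectors, and this is essentially the only tower with that property. A given lifting of Frobenius yields such a tower exactly when it is locally nilpotent on a certain $\mathrm{Tor}_1$ sheaf, for instance when $X$ is flat over $S$. For finitely presented morphisms, we also determine when crystals can be replaced by stratified modules. This is possible on Frobenius split varieties, but not on the cone over a supersingular elliptic curve.
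\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

On a smooth variety $X$ over a perfect field of characteristic $p$, a theorem of Katz \cite[Th.~1.3]{Gi} describes the vector bundles with an action of the sheaf $\dix X$ of all differential operators. They are the sequences of bundles $\sE_n$ with isomorphisms $F^*\sE_{n+1}\riso\sE_n$. Berthelot \cite[Th.~2.4]{Be} extended this to arbitrary modules on a smooth scheme $X$ over a base $S$ on which $p$ is nilpotent, assuming that Frobenius has been lifted to both $S$ and $X$. The existence of these liftings is a severe restriction when $X$ is not affine.

Without smoothness, the natural substitutes for $\dix X$-modules are Grothendieck's crystals on the infinitesimal site \cite{Gr}. The comparison theorems that we know in the singular case concern coherent modules in characteristic $p$: a result of Esnault and Srinivas \cite[Prop.~3.4]{ES}, and an unpublished theorem of Bhatt for $F$-finite noetherian schemes, quoted in the introduction of \cite{LZh}. In related directions, Jiang \cite{Ji} describes derived crystals on singular schemes by a derived ring of differential operators, and Dodd \cite{Do} uses Witt vectors to describe arithmetic $\mathcal D$-modules of finite level in terms of the special fibre.

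Here we prove the comparison for every morphism $X\to S$ of schemes on which $p$ is locally nilpotent, and for all modules. The Frobenius twists of $X$ are replaced by the schemes
\[ X^{[n]}=W_{n+1}(X)\times_{W_{n+1}(S)}S, \]
which the Witt vector Frobenius arranges into a tower $X=X^{[0]}\to X^{[1]}\to\cdots$. Theorem \ref{Main} states that crystals on $X/S$ are equivalent to modules divided along this tower, and that any tower with the same property is locally ind-isomorphic to it. No smoothness, flatness, finiteness or lifting is assumed. In the smooth case, this describes $\dix X$-modules whether or not Frobenius lifts (Corollary \ref{Smooth}). Our thickenings are defined by nil ideals of bounded exponent. They give the same crystals as nilpotent thickenings in the settings of all the comparison theorems above (Proposition \ref{Nilp}), and with nilpotent thickenings the general statement would be false (Example \ref{NotNilp}).

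We then find the exact range of validity of two statements closer to Berthelot's. Theorem \ref{Lift} gives a necessary and sufficient condition for the theorem to hold with a prescribed lifting of Frobenius. The condition holds for all flat morphisms and for all morphisms of $\FF_p$-schemes. Theorem \ref{Strat} gives, for finitely presented morphisms, a necessary and sufficient condition for it to hold with stratified modules in place of crystals. Over a perfect field, this condition is a weak form of Frobenius splitting.

The proof has two parts. By flat descent, a crystal can be evaluated on any scheme that differs from $X$ by a bounded power of Frobenius. We then show that the $X^{[n]}$ are cofinal among these schemes. Arithmetic $\mathcal D$-modules are not used. The use of flat descent to study crystals is in the spirit of \cite{Dr}, and the cofinality rests on the classical lifting property of ghost maps that underlies Fontaine's map $\theta$. The uniqueness of the tower is proved with countable direct sums, an idea taken from Emmanouil's work on the Mittag-Leffler condition \cite{Em}.

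\vspace{2mm}
\noindent\textbf{Conventions.} ---\ \ a) The prime $p$ is nilpotent in all commutative rings and locally nilpotent on all schemes. The letter $q$ stands for a power of $p$.

b) Modules on a scheme are arbitrary sheaves of modules, and ``locally'' refers to the Zariski topology. In local arguments we write $X=\Spec A$, $S=\Spec R$.

\section{Divided modules and crystals}

This section treats an arbitrary morphism $X\to S$.

\subsection{}\label{Setup}
An ideal $K$ is \textit{bounded} if there is a $q$ such that $x^q=0$ for all $x\in K$. Nilpotent ideals are bounded, and finitely generated bounded ideals are nilpotent. A ring homomorphism $\rho:B\to A$ is an \textit{$F$-isomorphism} if its kernel is bounded and there is a $q$ such that $a^q\in\rho(B)$ for all $a\in A$ (compare the uniform $F$-isomorphisms of \cite{Qu}). These conditions are local on $\Spec B$, so they make sense for affine morphisms of schemes. An $F$-isomorphism of schemes is an integral homeomorphism, and we use it to identify the underlying spaces. It is called a \textit{thickening} if it is a closed immersion.

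Let $\Rad(X/S)$ be the category of pairs $(U,Z)$, where $U\subset X$ is open and $Z$ is an $S$-scheme equipped with an $F$-isomorphism $U\to Z$ over $S$. A morphism $(U',Z')\to(U,Z)$ is an $S$-morphism $Z'\to Z$ compatible with an inclusion $U'\subset U$. The thickenings form a full subcategory $\Inf(X/S)$.

A \textit{crystal} on a full subcategory of $\Rad(X/S)$ consists of an $\sO_Z$-module $\sE_Z$ for each object, and of transitive isomorphisms $h^*\sE_Z\riso\sE_{Z'}$ for the morphisms $h:Z'\to Z$. We write $\Crys(X/S)$ for the category of crystals on $\Inf(X/S)$.

\subsection{}\label{Towers}
A \textit{tower} under $X$ is a sequence of $F$-isomorphisms of $S$-schemes
\[ X\to Y_0\xrightarrow{F}Y_1\xrightarrow{F}Y_2\to\cdots. \]
It can be restricted to any open subset of $X$. A \textit{divided module} on $Y_\bullet$ is a sequence of $\sO_{Y_n}$-modules $\sE_n$ with isomorphisms $\alpha_n:F^*\sE_{n+1}\riso\sE_n$. Divided modules form a category $\Div(Y_\bullet)$. We call the tower \textit{attracting} if the following two conditions hold for every thickening $T_0\to T$ of $S$-schemes.

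\itm{E} For every $S$-morphism $T_0\to X$, locally on $T$ and for some $n$, the composite $T_0\to X\to Y_n$ extends to an $S$-morphism $T\to Y_n$. Such an extension is called a \textit{chart}.

\itm{U} If $T$ is quasi-compact, two $S$-morphisms $T\to Y_n$ that agree on $T_0$ become equal in $Y_m$ for some $m\ge n$.

\smallskip
These conditions are local on $X$, and depend only on the ind-object defined by $Y_\bullet$.

Let $W_{n+1}(X)$ be the scheme $(|X|,W_{n+1}\sO_X)$ of Witt vectors of length $n+1$ \cite[Appendix~A.1]{LZi}, and let $w_n(x)=\sum_{j=0}^np^jx_j^{p^{n-j}}$ be the last ghost component. We define $X^{[n]}$ as the base change of $W_{n+1}(X)\to W_{n+1}(S)$ by $w_n:S\to W_{n+1}(S)$. Locally it is the spectrum of
\[ A^{[n]}=W_{n+1}(A)\otimes_{W_{n+1}(R),\,w_n}R. \]
The map $w_n$ induces $\rho_n:A^{[n]}\to A$. Since $w_nF=w_{n+1}$, the Witt vector Frobenius induces homomorphisms $F:A^{[n+1]}\to A^{[n]}$ compatible with the $\rho_n$. We call the resulting sequence $X=X^{[0]}\to X^{[1]}\to\cdots$ the \textit{Witt tower}.

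\begin{thm}\label{Main}
Let $X\to S$ be any morphism of schemes.

\itm{i} Restriction from $\Rad(X/S)$ to $\Inf(X/S)$ is an equivalence on crystals. Hence every tower $Y_\bullet$ under $X$ defines a functor
\[ \ev:\Crys(X/S)\longrightarrow\Div(Y_\bullet),\qquad \sE\longmapsto(\sE_{Y_n})_n. \]

\itm{ii} The Witt tower is a tower, and $\ev:\Crys(X/S)\to\Div(X^{[\bullet]})$ is an equivalence of categories.

\itm{iii} For any tower $Y_\bullet$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\ev$ is an equivalence over every open subset of $X$;
\item[(b)] $Y_\bullet$ is attracting;
\item[(c)] locally on $X$, the towers $Y_\bullet$ and $X^{[\bullet]}$ are isomorphic as ind-objects of the category of $S$-schemes under $X$.
\end{enumerate}

\itm{iv} These equivalences are $\sO_S$-linear and commute with tensor products and inverse images. In both directions, they preserve the properties of being termwise quasi-coherent, finitely presented, or locally free of finite rank.
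\end{thm}

The proof is completed in \ref{PfMain}. We start with the formal properties of $F$-isomorphisms.

\begin{lem}\label{Fiso}
\itm{i} If $K$ is a bounded ideal, there is a $q$ such that $x\equiv y\bmod K$ implies $x^q=y^q$.

\itm{ii} If two of the homomorphisms $f$, $g$, $gf$ are $F$-isomorphisms, so is the third.

\itm{iii} Let $B\subset C$. If, for some $q$, the $B$-algebra $C$ is generated by elements whose $q$-th powers lie in $B$, then $B\to C$ is an $F$-isomorphism.

\itm{iv} Every $F$-isomorphism $\rho:B\to A$ is a composite of $F$-isomorphisms $B\to C\to A$, where $C\to A$ is surjective and $C$ is a free $B$-module with a basis containing $1$.
\end{lem}

\begin{proof}
If $p^N=0$, then $x\equiv y\bmod p$ implies $x^{p^{N-1}}=y^{p^{N-1}}$. Since the $q$-th power map is additive modulo $p$, this gives (i) and (iii).

In (ii), let $f:B\to C$ and $g:C\to A$. Stability under composition is clear. Suppose that $f$ and $gf$ are $F$-isomorphisms. A fixed power of each element of $\Ker g$ lies in $f(\Ker gf)$, so $\Ker g$ is bounded, and the image of $g$ contains that of $gf$. Suppose instead that $g$ and $gf$ are $F$-isomorphisms. Then $\Ker f$ is bounded. A fixed power of each $c\in C$ is congruent modulo $\Ker g$ to an element of $f(B)$, and (i) applies.

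For (iv), choose $b_a\in B$ with $\rho(b_a)=a^q$ for each $a\in A$. Take $C=B[x_a]_{a\in A}/(x_a^q-b_a)$, send $x_a$ to $a$, and apply (iii) and (ii).
\end{proof}

\begin{prop}\label{Witt}
The Witt tower is an attracting tower.
\end{prop}

\begin{proof}
We work locally, with $p^NR=0$. Let $I\subset A^{[n]}$ be the ideal generated by $p$ and the image of the Verschiebung $V$. It is nilpotent, because $V(x)V(y)=pV(xy)$. The homomorphism $A^{[n]}/I\to A/pA$ induced by $\rho_n$ is the $n$-th relative Frobenius
\begin{equation}\label{relF}
(A/pA)\otimes_{R/pR,\,F^n}R/pR\longrightarrow A/pA,\qquad a\otimes r\longmapsto ra^{p^n}.
\end{equation}
Its image contains all $p^n$-th powers. If it maps $b$ to $a$, then $b^{p^n}=a\otimes1$, so its kernel is bounded. By \ref{Fiso} (ii), the $\rho_n$ and the transition maps are $F$-isomorphisms.

Let $B$ be an $R$-algebra and $K\subset B$ a bounded ideal. By \ref{Fiso} (i), there is an $e$ such that $x^{p^e}=y^{p^e}$ whenever $x-y\in K$. For $n\ge N+e$, the map $w_n:W_{n+1}(B)\to B$ kills $W_{n+1}(K)$. An $R$-algebra homomorphism $A\to B/K$ therefore gives $W_{n+1}(A)\to W_{n+1}(B/K)\to B$, hence a chart
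\begin{equation}\label{theta}
\theta_n:A^{[n]}\longrightarrow B.
\end{equation}
This proves (E).

Let now $u,v:A^{[n]}\to B$ be $R$-algebra homomorphisms congruent modulo $K$. They agree on $p^e$-th powers. Take $d=N+e$. The $R$-module $A^{[n+d]}$ is generated by the elements $V^j[a]$. For $j\ge N$, the element $F^dV^j[a]$ is a multiple of $p^N$, so it vanishes in $A^{[n]}$. For $j<N$, it equals $p^j[a]^{p^{d-j}}$, which is an integer multiple of a $p^e$-th power. Thus $uF^d=vF^d$, which proves (U).
\end{proof}

\subsection{}
We call a morphism $(U,Z')\to(U,Z)$ of $\Rad(X/S)$ \textit{split} if $\sO_Z\to\sO_{Z'}$ has an $\sO_Z$-linear retraction. A \textit{sieve} is a full subcategory that contains every object mapping to one of its objects. We will use descent for modules along ring homomorphisms that have a linear retraction. This is a special case of the theorem that universally injective ring homomorphisms are of effective descent for modules \cite[Tag~08XA]{St}.

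\begin{prop}\label{Sieve}
Let $\sC$ be a sieve of $\Rad(X/S)$. Assume that every object is locally the target of a split morphism with source in $\sC$. Then restriction from $\Rad(X/S)$ to $\sC$ is an equivalence on crystals.
\end{prop}

\begin{proof}
A morphism of $\Rad(X/S)$ is a homeomorphism followed by an open immersion. The homeomorphism is affine \cite[Tag~04DE]{St}, and is an $F$-isomorphism by \ref{Fiso} (ii). If $B\to B'$ is a split $F$-isomorphism, so is each of its base changes $B''\to B''\otimes_BB'$, by \ref{Fiso} (iii). Hence split morphisms have base changes in $\Rad(X/S)$, and these are split. The structure sheaf of such a fibre product is the tensor product of the structure sheaves, taken on the common underlying space.

Arbitrary modules descend along a split morphism. Indeed, the functor from modules to descent data has a right adjoint, given by a kernel. Both functors commute with passage to stalks, so the unit and counit are isomorphisms by the case of rings.

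It follows that modules form a stack for the topology on $\Rad(X/S)$ generated by open coverings and split morphisms. For every $Z$, the morphisms $T\to Z$ with $T\in\sC$ form a covering sieve. A crystal on $\sC$ thus descends uniquely to a module on $Z$, compatibly with morphisms $Z'\to Z$. This gives a quasi-inverse to restriction.
\end{proof}

\begin{prop}\label{Attract}
Let $Y_\bullet$ be an attracting tower.

\itm{i} Conditions \textnormal{(E)} and \textnormal{(U)} hold for every $F$-isomorphism $T_0\to T$ of $S$-schemes. If $T$ is affine, a chart exists on the whole of $T$.

\itm{ii} The functor $\sE\mapsto(\sE_{Y_n})_n$ is an equivalence from crystals on $\Rad(X/S)$ to $\Div(Y_\bullet)$.
\end{prop}

\begin{proof}
For (U), replace $T_0$ by its scheme-theoretic image in $T$. For (E), let $T=\Spec B$ and $T_0=\Spec A'$, and factor $B\to C\to A'$ as in \ref{Fiso} (iv). After shrinking, there is a chart $\Spec C\to Y_n$. The map $C\otimes_BC\to A'$ is a surjective $F$-isomorphism. So, by (U), the two pull-backs of the chart to $\Spec(C\otimes_BC)$ agree once $n$ is increased. The chart then descends to $T$. On an affine $T$, finitely many local charts glue after increasing $n$, again by (U).

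Let $(\sE_n,\alpha_n)$ be a divided module, and let $X\leftarrow T_0\to T$ be a diagram of $S$-schemes in which $T_0\to T$ is an $F$-isomorphism. For a local chart $u:T\to Y_n$, put
\begin{equation}\label{value}
\sE_T=u^*\sE_n.
\end{equation}
The $\alpha_n$ identify this module with the one obtained by increasing $n$, and two charts locally become equal when $n$ increases. The modules \eqref{value} therefore glue canonically, and they are compatible with morphisms of diagrams. In particular they form a crystal on $\Rad(X/S)$. The identity of $Y_n$ is a chart, so this crystal has value $\sE_n$ on $Y_n$. Conversely, a chart of an object $(U,Z)$ is a morphism of $\Rad(X/S)$. Hence every crystal $\sE$ is recovered from $(\sE_{Y_n})_n$ by \eqref{value}.
\end{proof}

\subsection{}\label{PfMain}\textit{Proof of Theorem \ref{Main}.}
The category $\Inf(X/S)$ is a sieve, and it satisfies the hypothesis of \ref{Sieve} by \ref{Fiso} (iv). This proves (i). Together with \ref{Attract}, it shows that (b) implies (a). Proposition \ref{Witt} then gives (ii), and shows that (c) implies (b).

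In (iv), linearity and compatibility with tensor products are clear from \eqref{value}. The listed properties of modules are stable under pull-back by charts, and they descend along the faithfully flat maps $B\to C$ of \ref{Fiso} (iv). Next consider a morphism $g:X'\to X$ over $S'\to S$. Formula \eqref{value}, applied to the objects of $\Rad(X'/S')$, defines a crystal on $X'$. Its value on $T'$ is $h^*\sE_T$ for every morphism of thickenings $h:T'\to T$ above $g$, so it is the usual inverse image $g^*\sE$. If $g$ extends to a morphism of towers $g_n:Y'_n\to Y_n$, as it always does for Witt towers, then the $g_n$ are charts. Thus $\ev(g^*\sE)=(g_n^*\sE_n)_n$.

It remains to show that (a) implies (c). Assume that $X$ and $S$ are affine. Since $X\to Y_n$ is integral and surjective, $Y_n$ is affine \cite[Tag~05YU]{St}, say $Y_n=\Spec B_n$. Apply \ref{Attract} (i) to the Witt tower. We obtain inductively a subsequence $A_n=A^{[m(n)]}$ and $R$-algebra homomorphisms $t_n:A_n\to B_n$ over $A$ that commute with the transition maps. By (a) and \ref{Attract},
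\[ t^*:\Div(\Spec A_\bullet)\longrightarrow\Div(\Spec B_\bullet) \]
is an equivalence. We must show that the inverse systems $(\Ker t_n)$ and $(B_n/t_n(A_n))$ are essentially zero.

We use the following construction on either tower. Let $y_n$ be an element of the $n$-th ring for each $n$, and let $y_{n,i}$ be its image in the $i$-th ring for $i\le n$. Put $y_{n,i}=0$ for $i>n$. Let $\sM(y)$ be the divided module whose terms are free on symbols $f,e_0,e_1,\ldots$, with
\[ \alpha_i(e_j)=e_j,\qquad \alpha_i(f)=f+y_ie_i. \]
It has morphisms $\pi$ and $\lambda_n$, $n\ge0$, to the unit object $\sO$, given on the $i$-th term by
\[ \pi(f)=1,\quad \pi(e_j)=0,\qquad \lambda_n(f)=-y_{n,i},\quad \lambda_n(e_j)=\delta_{nj}. \]

First take $y_n\in\Ker t_n$. Then $f$ defines a morphism $\sO\to t^*\sM(y)$ with $\pi f=1$ and $\lambda_nf=0$. Since $t^*$ is fully faithful, it comes from $s:\sO\to\sM(y)$ with $\pi s=1$ and $\lambda_ns=0$. On the $i$-th term we have $s(1)=f+\sum_nc_ne_n$, and the sum is finite because $X$ is quasi-compact. The relation $\lambda_ns=0$ reads $c_n=y_{n,i}$, so $y_{n,i}=0$ for $n$ large. As the sequence $(y_n)$ was arbitrary, $\Ker t_n\to A_i$ is zero for some $n$.

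Now take any $y_n\in B_n$. We can write $\sM(y)\simeq t^*\sM'$, $\pi=t^*\pi'$ and $\lambda_n=t^*\lambda'_n$. Fix $i$. The map $\pi'$ is surjective on the $i$-th term, since its pull-back is surjective and $t_i$ induces local homomorphisms on the stalks. So $X$ is covered by finitely many principal open subsets, on each of which $\sM'_i$ has a section $f'$ with $\pi'(f')=1$. The image of $f'$ in $\sM(y)_i$ is a finite sum $f+\sum_nc_ne_n$, and
\[ t_i(\lambda'_n(f'))=c_n-y_{n,i}. \]
For $n$ large, $y_{n,i}$ thus lies locally in the image of $t_i$, and hence lies in $t_i(A_i)$. As $(y_n)$ was arbitrary, $B_n\to B_i/t_i(A_i)$ is zero for some $n$. Therefore $t$ is an isomorphism of pro-algebras, which proves (c).\hfill$\Box$

\medskip
We now compare $\Crys(X/S)$ with the category defined by Grothendieck.

\begin{prop}\label{Nilp}
Assume that the relative Frobenius of $X\otimes\FF_p$ over $S\otimes\FF_p$ is of finite presentation. This holds if $X$ is locally of finite presentation over $S$, or if $S=\Spec\FF_p$ and $X$ is locally noetherian and $F$-finite. Then restriction to nilpotent thickenings is an equivalence on crystals.
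\end{prop}

\begin{proof}
Let $B\to A$ be a thickening of an affine open subset. Call an $R$-subalgebra $B'\subset B$ \textit{small} if $B'\to A$ is surjective with nilpotent kernel. We show that the small subalgebras form a nonempty directed set.

Make $B$ an $A^{[n]}$-algebra by \eqref{theta}. By \eqref{relF} and the hypothesis, $A/IA$ is finitely presented over $A^{[n]}/I$, where $I$ is nilpotent. So there are finitely generated $A^{[n]}$-subalgebras $B'\subset B$ mapping onto $A$. For any of them, the kernel of $B'\to A$ is nil and is finitely generated modulo $IB'$, hence nilpotent.

Let $B'$ and $B''$ be small, with kernels $K'$ and $K''$. By its construction, $\theta_n$ factors through both. The subalgebra they generate is finitely generated over $A^{[n]}$ modulo the nilpotent ideal generated by $K'$ and $K''$. The same argument shows that it is small.

Given a crystal on nilpotent thickenings, define its value on $\Spec B$ as the pull-back of its value on $\Spec B'$, for $B'$ small. By directedness this is canonically independent of $B'$. Localizations and homomorphic images of small subalgebras are small, so these modules glue to a crystal on $\Inf(X/S)$. This construction is quasi-inverse to restriction.
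\end{proof}

\begin{cor}\label{Smooth}
For every smooth morphism $X\to S$, the category of left $\dix X$-modules is equivalent to $\Div(X^{[\bullet]})$. The $\sO_X$-module underlying the image of $(\sE_n,\alpha_n)$ is $\sE_0$.
\end{cor}

\begin{proof}
For a smooth morphism, $\dix X$-modules are equivalent to crystals on nilpotent thickenings \cite[Prop.~2.11]{BO}. Apply \ref{Nilp} and \ref{Main}.
\end{proof}

\begin{ex}\label{NotNilp}
Some hypothesis is needed in \ref{Nilp}. Let $P$ be the perfection of $\FF_p[x_1,x_2,\ldots]$, let $J=(x_1,x_2,\ldots)$, and take $A=P/J$, $R=\FF_p$. Since $P$ is perfect, $P\to A$ lifts uniquely to every thickening of $A$. The endomorphism ring of the crystal $\sO$ is therefore $\varprojlim_qP/(x_1^q,x_2^q,\ldots)$, whereas on nilpotent thickenings it is $\varprojlim_mP/J^m$. The element $\sum_mx_1x_2\cdots x_m$ of the second ring does not come from the first, because it has infinitely many monomials outside $(x_1^p,x_2^p,\ldots)$. So the restriction functor is not full.
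\end{ex}

\section{Liftings of Frobenius}

We return to the data of \cite[1.1]{Be}, with no assumption on the morphism $X\to S$.

\subsection{}\label{SetupLift}
Let $S_0\subset S$ be defined by a nilpotent ideal $\fa$ containing $p$, and let $\sigma:S\to S$ lift the Frobenius of $S_0$. Write $X^{(n)}$ for the base change of $X$ by $\sigma^n$, and suppose given an $S$-morphism $F:X\to X^{(1)}$ lifting the relative Frobenius of $X\times_SS_0$.

Locally, $F$ amounts to a $\sigma$-semilinear ring endomorphism $\phi$ of $A$ with $\phi(a)\equiv a^p\bmod\fa A$. We have $A^{(n)}=A\otimes_{R,\sigma^n}R$, and the transition map $A^{(n+1)}\to A^{(n)}$ is $\phi\otimes1$. Modulo $\fa$ it is a relative Frobenius, so $X^{(\bullet)}$ is a tower by \ref{Fiso} (ii). The objects of $\Div(X^{(\bullet)})$ are Berthelot's \textit{$F$-divided $\sO_X$-modules}. The endomorphism $\sigma\otimes\phi$ acts on
\[ \sT=\Ker(\fa\otimes_{\sO_S}\sO_X\to\sO_X)=\mathcal{T}\!or_1^{\sO_S}(\sO_{S_0},\sO_X). \]

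\begin{thm}\label{Lift}
With the data of \ref{SetupLift}, the following conditions are equivalent:

\itm{a} over every open subset of $X$, the functor $\ev$ is an equivalence from crystals to $F$-divided modules;

\itm{b} every point of $X$ has a neighbourhood on which some power of $\sigma\otimes\phi$ kills $\sT$.

\smallskip\noindent
In particular, \textnormal{(a)} holds if $X$ is flat over $S$, and it holds for every $X$ if $\fa=0$.
\end{thm}

By Theorem \ref{Main}, the issue is to decide when $X^{(\bullet)}$ is attracting. For an ideal $K$ of an $R$-algebra, let $\Theta(K)$ be the ideal generated by $\fa K$ and the $p$-th powers of the elements of $K$. The next lemma is a form of \cite[Lemmas~1.3 and~1.4]{Be}.

\begin{lem}\label{Contract}
If $K$ is bounded, then $\Theta^n(K)=0$ for $n$ large. The tower $X^{(\bullet)}$ always satisfies \textnormal{(U)}.
\end{lem}

\begin{proof}
Since $p\in\fa$, the ideal $\Theta(K)$ is generated by $\fa K$ and the $p$-th powers of any set of generators of $K$. By induction, $\Theta^n(K)$ lies in the ideal generated by the elements $sx^{p^j}$, with $0\le j\le n$, $s\in\fa^{n-j}$ and $x\in K$. These vanish for $n$ large.

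Let $u,v:A^{(n)}\to B$ be $R$-algebra homomorphisms congruent modulo $K$. We have $\phi(a)\otimes1\in(a\otimes1)^p+\fa A^{(n)}$ for all $a\in A$. Hence the composites of $u$ and $v$ with $A^{(n+1)}\to A^{(n)}$ are congruent modulo $\Theta(K)$. Iterating gives (U).
\end{proof}

Locally, write $A=P/J$, where $P$ is a polynomial algebra over $R$ on any set of variables $x_\lambda$. Lift $\phi$ to a $\sigma$-semilinear endomorphism of $P$ with $\phi(x_\lambda)\in x_\lambda^p+\fa P$. It preserves $J$ and $H=J\cap\fa P$. Since $P$ is flat over $R$, the module of sections of $\sT$ is $H/\fa J$, and $\sigma\otimes\phi$ acts on it through $\phi$.

\begin{lem}\label{Tor}
The endomorphism $\phi$ of $H/\fa J$ is nilpotent if and only if $\phi^n(J)\subset\Theta(J)$ for some $n$.
\end{lem}

\begin{proof}
For $x\in J$ we have $\phi(x)-x^p\in H$. If $\phi^m(H)\subset\fa J$, it follows that $\phi^{m+1}(x)\in\phi^m(x)^p+\fa J\subset\Theta(J)$.

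Conversely, assume that $\phi^n(J)\subset\Theta(J)$, and let $h\in\phi^n(H)$. Then $h\in H$, and $h\equiv\sum_iy_iz_i\bmod\fa J$ for some $y_i,z_i\in J$. Using $HJ\subset\fa J$ and $p\in\fa$, we get
\[ \phi(h)\equiv\sum_i\phi(y_i)\phi(z_i)\equiv\sum_iy_i^pz_i^p\equiv h^p\equiv0\pmod{\fa J}. \]
Thus $\phi^{n+1}(H)\subset\fa J$.
\end{proof}

\subsection{}\textit{Proof of Theorem \ref{Lift}.}
Assume (b). Locally we have $\phi^n(J)\subset\Theta(J)$ for some $n$, hence $\phi^{nl}(J)\subset\Theta^l(J)$ for all $l$ by induction. Let $K$ be a bounded ideal of an $R$-algebra $B$, and let $A\to B/K$ be an $R$-algebra homomorphism. Lift it to $u:P\to B$. Then $u(J)\subset K$, so for $l$ large and $m=nl$,
\[ u(\phi^m(J))\subset\Theta^l(K)=0. \]
The map $P^{(m)}\to B$, $x\otimes r\mapsto r\,u(\phi^m(x))$, therefore factors through $A^{(m)}$ and gives a chart. So (E) holds, and the tower is attracting.

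Assume (a), so that the tower is attracting. The ring $B=P/\Theta(J)$ is a thickening of $A$, and \ref{Attract} (i) gives a chart $A^{(n)}\to B$. The two homomorphisms
\[ P^{(n)}\to A^{(n)}\to B,\qquad P^{(n)}\to P\to B \]
are congruent modulo $JB$. By Lemma \ref{Contract} applied to $\Spec P$, they are equal once $n$ is increased. For $x\in J$, the first kills $x\otimes1$ and the second maps it to the class of $\phi^n(x)$. So $\phi^n(J)\subset\Theta(J)$, and Lemma \ref{Tor} gives (b).\hfill$\Box$

\begin{rmks}
\itm{i} For $X$ smooth over $S$, we recover the equivalence of \cite[Th.~2.4]{Be}. Indeed, the shifted towers give each $\sE_i$ a $\dix{X^{(i)}}$-module structure, the $\alpha_i$ are linear by \ref{Main} (iv), and such structures are unique by \cite[Th.~1.2]{Be}.

\itm{ii} Condition (b) can fail. For $X=\Spec\FF_p$ and $S=\Spec\ZZ/p^2$, crystals are $\ZZ/p^2$-modules, while $F$-divided modules are $\FF_p$-vector spaces.

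\itm{iii} The equivalences commute with base change. So, for an adic morphism of formal schemes with Frobenius liftings and flat reductions $X_r\to S_r$, they identify compatible systems of $F$-divided $\sO_{X_r}$-modules with compatible systems of crystals on the $X_r/S_r$.
\end{rmks}

The non-flat case of Theorem \ref{Lift} gives a simpler form of Theorem \ref{Main} over truncated Witt vectors.

\begin{cor}
Let $k$ be a perfect field of characteristic $p$, let $N\ge1$, and let $X_0$ be any $k$-scheme. Then $\Crys(X_0/W_N(k))$ is equivalent to the category of sequences of $W_N\sO_{X_0}$-modules $\sE_n$ with isomorphisms $\phi^*\sE_{n+1}\riso\sE_n$, where $\phi$ is the Frobenius of $W_N\sO_{X_0}$. If $X$ is a smooth lifting of $X_0$ over $W_N(k)$, this category is equivalent to that of left $\dix X$-modules.
\end{cor}

\begin{proof}
Apply \ref{Lift} to $W_N(X_0)$ over $W_N(k)$, with $\fa=(p)$. Locally $A=W_N(A_0)$. For $x=[a]+V(y)$ we have $\phi(x)\equiv[a]^p\equiv x^p\bmod pA$, so $\phi$ is a lifting of Frobenius. The sections of $\sT$ are $\{x\in A: px=0\}/p^{N-1}A$. If $x=(x_0,\ldots,x_{N-1})$ is killed by $p$, then $x_j^p=0$ for $j<N-1$. Hence
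\[ \phi^N(x)=V^{N-1}[x_{N-1}^{p^N}]=p^{N-1}[x_{N-1}^p], \]
and (b) holds. As $\sigma$ is bijective, the twists can be identified with $W_N(X_0)$.

Finally, an attracting tower under a scheme is also attracting under the source of any $F$-isomorphism to that scheme. So $W_N(X_0)$, $X_0$ and $X$ have the same crystals over $W_N(k)$.
\end{proof}

\section{Stratified modules}

For smooth morphisms, crystals coincide with stratified modules. We determine when this remains true for singular ones. Related questions for cuspidal varieties are studied in \cite{BN}.

\subsection{}
Let $X$ be locally of finite presentation over $S$. A \textit{stratification} on an $\sO_X$-module is a compatible system of isomorphisms between its two pull-backs to the infinitesimal neighbourhoods of the diagonal in $X\times_SX$, which is the identity on the diagonal and satisfies the cocycle condition \cite{Gr}.

Let $\sC\subset\Inf(X/S)$ consist of the $(U,T)$ that locally admit a retraction $T\to U$ over $S$. It is a sieve of $\Rad(X/S)$. The ideal of the diagonal is locally finitely generated, so a pair of retractions locally factors through one of its infinitesimal neighbourhoods. Stratified modules are therefore the same as crystals on $\sC$.

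\begin{thm}\label{Strat}
Let $X=\Spec A$ be of finite presentation over $S=\Spec R$. Let $(\Spec B_n)_n$ be an attracting tower, for instance $B_n=A^{[n]}$. The following conditions are equivalent:

\itm{a} the functor from crystals, or equivalently from divided modules, to stratified $\sO_X$-modules is an equivalence;

\itm{b} the functor $\sE\mapsto\sE_X$ is faithful on quasi-coherent crystals;

\itm{c} for every $i$, there exist $n\ge i$ and a $B_n$-linear map $s:A\to B_i$ with $s(1)=1$.
\end{thm}

\begin{proof}
Clearly (a) implies (b).

Assume (c). The homomorphism $B_i\to B_i\otimes_{B_n}A$ has the $B_i$-linear retraction $b\otimes a\mapsto bs(a)$. By \ref{Fiso} (iii) and (ii), it defines a split morphism of $\Rad(X/S)$, whose source lies in $\sC$. Every object locally maps to some $\Spec B_i$, so by base change $\sC$ satisfies the hypothesis of \ref{Sieve}. This gives (a).

Assume (b). Write $A=P/J$, with $P=R[x_1,\ldots,x_d]$ and $J=(f_1,\ldots,f_r)$. The ring $D$ of differential operators of $P$ over $R$ is a free left $P$-module on the divided derivatives $\partial^{[\uj]}$. Let $D^+$ be the left ideal of operators that kill $1$, and put
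\[ M=D^r/D^+\cdot(f_1,\ldots,f_r). \]
The class $z$ of $(f_1,\ldots,f_r)$ is killed by $D^+$, so $1\mapsto z$ defines a $D$-linear map $P\to M$. View it as a morphism of crystals on $\Spec P$, and take its inverse image on $X$. The value of this inverse image on $X$ is zero, because $z\in JM$. By (b), its value on every thickening is zero.

Fix $i$. Factor $B_i\to C\to A$ as in \ref{Fiso} (iv), and lift $P\to A$ to $u:P\to C$. We have just seen that $1\otimes z=0$ in $C\otimes_PM$. So there is a $Q\in C\otimes_PD^+$ such that $L=1-Q$ satisfies $Lf_1=\cdots=Lf_r=0$ in $C\otimes_PD$. Write $L=\sum_{|\uj|\le m}c_{\uj}\otimes\partial^{[\uj]}$. The $R$-linear map
\[ P\longrightarrow C,\qquad g\longmapsto\sum_{\uj}c_{\uj}\,u(\partial^{[\uj]}g), \]
sends $1$ to $1$ and kills $J$. It induces a map $\ell:A\to C$.

Let $\mathfrak d\subset C\otimes_RA$ be the ideal generated by the elements $1\otimes x_\nu-u(x_\nu)\otimes1$. By Taylor's formula, the $C$-linear extension of $\ell$ factors through $G=(C\otimes_RA)/\mathfrak d^{m+1}$. The ring $G$ is a thickening of $A$, since $G/\mathfrak dG=C/u(J)C$. The two homomorphisms
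\[ B_n\to B_i\to C\to G,\qquad B_n\to A\to G \]
agree after projection to $A$, so by (U) they are equal for $n$ large. For such an $n$, the map $\ell$ is $B_n$-linear. Composing it with a $B_i$-linear retraction $C\to B_i$ gives the map $s$ required in (c).
\end{proof}

\begin{cor}\label{Field}
Let $X=\Spec A$ be of finite type over a perfect field of characteristic $p$. The functor from $F$-divided $\sO_X$-modules to stratified $\sO_X$-modules is an equivalence if and only if, for some $e\ge0$, there is an $A$-linear map
\[ s:F^{e+1}_*A\longrightarrow F^e_*A,\qquad s(1)=1. \]
In particular, it is an equivalence when $X$ is Frobenius split. If there is no such $s$, the functor is not faithful.
\end{cor}

\begin{proof}
The Frobenius tower is attracting by \ref{Lift} and \ref{Main}. For this tower, condition \ref{Strat} (c) asks, for each $i$, for an $A$-linear map $F^{e+i}_*A\to F^e_*A$ preserving $1$, for some $e$. The case $i=1$ implies the others, by composing the maps $F^j_*s$ for $0\le j<i$. The case $e=0$ is a Frobenius splitting.
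\end{proof}

A map $s$ as in \ref{Field} bounds the Frobenius test exponents of all ideals of $A$. The next example was suggested by Brenner's two-dimensional graded rings for which no such bound exists \cite{Br}.

\begin{ex}
Let $\Gamma$ be a supersingular smooth plane cubic over an algebraically closed field $k$, and let $A$ be its homogeneous coordinate ring. We show that no map $s$ exists. Thus, on the normal surface $\Spec A$, a nonzero morphism of quasi-coherent $F$-divided modules can vanish on $\sE_0$.

Suppose that $s$ is given. Grade $F^e_*A$ by placing $A_m$ in degree $m/p^e$, and likewise for $e+1$. The component of $s$ of degree $0$ still preserves $1$, and it induces a map $F^{e+1}_*\sO_\Gamma\to F^e_*\sO_\Gamma$. Composing with the natural inclusion, we get an endomorphism $v$ of $\sV=F^{e+1}_*\sO_\Gamma$ that fixes $1$ and is not surjective. By Fitting's lemma, $\sV$ has a nonzero $v$-stable direct summand $\sV'$ on which $v$ is nilpotent. Since $v$ is the identity on $H^0(\Gamma,\sV)=k$, we have $H^0(\Gamma,\sV')=0$.

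On the other hand, $\Gamma$ being supersingular, the iterated relative Frobenius with target $\Gamma$ is a torsor under a finite unipotent group scheme. So $\sV$ has a filtration whose successive quotients are all $\sO_\Gamma$. The first step of this filtration with nonzero image in $\sV'$ gives a nonzero section of $\sV'$, a contradiction.
\end{ex}

\begin{ex}
Even on a Frobenius split variety, crystals cannot in general be replaced by modules over the ring of differential operators. Let $A=k[x,y]/(xy)$, with $k$ perfect, and let $\mathfrak m=(x,y)$. If $Q$ is an operator of order at most $m$ and $a\in(x)$, then $ya=0$ gives $y^{m+1}Q(a)=0$, so $Q(a)\in(x)$. By symmetry, every operator preserves $\mathfrak m$, and $A/\mathfrak m$ is a module over the ring of differential operators. It is not the term $\sE_0$ of an $F$-divided module, because every Frobenius pull-back becomes free over $A/(x^p,y^p)$ after reduction modulo $(x^p,y^p)$.
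\end{ex}

\end{document}
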